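\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Rigorous Bounds on the XY--Haldane Boundary\\
of $S=1$ Bond-Alternating XXZ Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Etw}{E_{\rm tw}}
\newcommand{\hH}{\widehat H}

\begin{document}
\maketitle

\begin{abstract}
For the spin-1 bond-alternating XXZ chain we prove that the XY phase,
identified by the level-spectroscopy criterion, lies in $\Delta<0$, and that
the Haldane phase lies in $\Delta>0$. Any boundary between them, and any
point where both meet the dimer phase, therefore lies exactly on $\Delta=0$.
The two levels whose crossing locates the transition are strictly ordered for
all $\Delta>0$, at every even ring size and every alternation, and they cross
transversally at $\Delta=0$. We also show that the Haldane gap is at most
$7.5\sqrt{\Delta}+4\Delta$. That the two phases actually touch is not proved.
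\end{abstract}

Haldane \cite{H} predicted that an antiferromagnetic chain of integer spins
has a gap, and that a finite easy-plane anisotropy is needed to close it.
For $S=1$ the location of this transition has been studied in the model
\begin{equation}
 H=\sum_{j=1}^{N}J_j\,[S_j^xS_{j+1}^x+S_j^yS_{j+1}^y+\Delta S_j^zS_{j+1}^z],
 \qquad J_j=1+\delta(-1)^j,
\label{ham}
\end{equation}
with $|\delta|<1$. Kitazawa, Nomura and Okamoto \cite{KNO} diagonalized rings
of up to twelve sites and compared the spectra with the sine-Gordon theory.
They concluded that a Berezinskii--Kosterlitz--Thouless (BKT) line separates
the XY and the Haldane phases exactly at $\Delta=0$, and that it ends at a
multicritical point with the dimer phase. In this letter we derive the
location $\Delta=0$ from inequalities that hold at every system size.

We begin with what is known. The evidence of ref.~\cite{KNO} was a degeneracy
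at $\Delta=0$ between levels with $\sum S^z=0$ and $\pm4$. Nomura and Kitazawa
\cite{NK} replaced this crossing by one between lower levels, using a twisted
boundary condition. The same method again gives $\Delta=0$ when a single-ion
term is present \cite{CHS}. Kitazawa, Hijii and Nomura \cite{KHN} then proved
the degeneracies by finding a hidden $SU(2)$ symmetry of the $S=1$ XY chain.
Earlier, Alcaraz and Hatsugai \cite{AH} had shown that this chain has no
string order. These exact results concern the line $\Delta=0$ itself. They do
not say how the levels are ordered off the line, whether they cross again, or
how large the Haldane gap can be near it. The step from the degeneracy to the
phase boundary has therefore relied on field theory and on numerics.

At the isotropic point the Haldane gap now has a computer-assisted proof
\cite{O1,O2}, and the ground state is known to be topologically nontrivial
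\cite{T25,T26}. These results enter below only to identify the phase that
contains the Heisenberg chain.

Let us state our results. Throughout, $N\ge4$ is even. Let $H_+$ be
(\ref{ham}) with periodic boundary conditions. Let $H_-$ be the twisted ring,
in which the $xy$ part of the bond $(N,1)$ has the opposite sign. Both commute
with $M=\sum_jS^z_j$ and with the spin reversal $T$, which sends
$|m\rangle$ to $|{-m}\rangle$ on every site. We write
\begin{itemize}
\item $E_0$ for the ground state energy of $H_+$, and $\gamma_N$ for its gap
($\gamma_N=0$ if the ground state is degenerate);
\item $E_2$ for the lowest level of $H_+$ with $M=2$;
\item $\Etw$ for the lowest level of $H_-$ with $M=0$ and $T=-1$.
\end{itemize}
The crossing of $E_2$ and $\Etw$ is the one used in refs.~\cite{NK,CHS}.
The following statements hold for every $N$ and $\delta$.

\medskip\noindent
{\bf (I)} {\em For every $\Delta>0$,}
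\begin{equation}
 \Etw<E_2 .
\label{order}
\end{equation}
{\em At $\Delta=0$ the two levels coincide, and
$d(E_2-\Etw)/d\Delta>0$ there.}

\medskip\noindent
{\bf (II)} {\em For $\Delta\ge0$ and $i<j$, the lowest $M=0$ state of $H_+$
satisfies}
\begin{equation}
 0\le\frac12\bigl\langle (S_i^+)^2(S_j^-)^2\bigr\rangle
 \le-\Bigl\langle S_i^z\exp\Bigl(i\pi\sum_{i<l<j}S_l^z\Bigr)S_j^z\Bigr\rangle .
\label{corr}
\end{equation}

\medskip\noindent
{\bf (III)} {\em For every real $\Delta$ and every even $\ell$ with
$2\le\ell\le N$,}
\begin{equation}
 \gamma_N\le \Etw-E_0+\frac{\kappa}{\ell}+2|\Delta|\ell,
 \qquad \kappa=\frac{\pi^2}{\sqrt2}.
\label{gap}
\end{equation}

\medskip\noindent
The right side of (\ref{corr}) is the string correlation of den Nijs and
Rommelse \cite{dNR}. The equality at $\Delta=0$ in (I) is the known
degeneracy \cite{NK,KHN}. To our knowledge the other assertions are new.

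The proofs use a hidden rotation that turns (\ref{ham}) into an XY chain with
a fourfold anisotropy. It is a close relative of the transformation of Kennedy
and Tasaki \cite{KT}. They obtained nonpositive off-diagonal elements on an
open chain and bounded the N\'eel order by the string order, and we borrow
their use of positivity. The exchange of symmetry sectors and boundary
conditions under their transformation on a ring is discussed in
ref.~\cite{LOZ}.

First conjugate by $\exp(i\pi\sum_j jS_j^z)$. This reverses the sign of every
$xy$ term and leaves $M$, $T$ and both sides of (\ref{corr}) unchanged. We say
that a site with $S^z=\pm1$ carries a particle of sign $\pm$, and we set
$n_j=(S_j^z)^2$. Let $X_j,Y_j,Z_j$ act as the Pauli matrices on
$|+\rangle,|-\rangle$ and annihilate $|0\rangle$, so that $Z_j=S_j^z$. Then
\begin{equation}
 H_\pm=\sum_{j<N}k_j\pm k_N+\Delta\sum_{j=1}^NJ_jZ_jZ_{j+1},
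 \qquad k_j=-J_j(S_j^xS_{j+1}^x+S_j^yS_{j+1}^y).
\end{equation}
Each nonzero matrix element of $k_j$ equals $-J_j$. It either moves a particle
to an empty neighboring site, or connects $|00\rangle$ with the pair
$|t\rangle=|{+-}\rangle+|{-+}\rangle$. Hence $\|k_j\|=\sqrt2J_j$.
If $\bar\chi$ is obtained from a vector $\chi$ by taking the absolute value of
every amplitude, then
\begin{equation}
 \langle\chi|H_\pm|\chi\rangle\ge\langle\bar\chi|H_+|\bar\chi\rangle .
\label{dia}
\end{equation}

We work in the space of even $M$, where the number $\nu$ of particles is even.
There
\begin{equation}
 T=\prod\sigma^x,\qquad G=e^{i\pi M/2}=\prod(i\sigma^z)
\end{equation}
are commuting involutions, the products running over the particles.
The generators of ref.~\cite{KHN} are
\begin{equation}
 s^x=\frac12\sum_j\epsilon_jX_j,\quad
 s^y=\frac12\sum_j\epsilon_jY_j,\quad
 s^z=\frac M2,\qquad
 \epsilon_j=\prod_{l<j}(1-2n_l).
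\end{equation}
They obey the $SU(2)$ relations and commute with every $n_j$. For $a=x,y$,
\begin{equation}
 s^ak_j=k_js^a\quad(j<N),\qquad s^ak_N=-k_Ns^a .
\label{comm}
\end{equation}
To check this, note that $\epsilon_j$ is $+1,-1,+1,\dots$ on successive
particles. For $j<N$, the moves made by $k_j$ do not change $\epsilon$ for any
surviving particle. The moves made by $k_N$ reverse it for every surviving
particle, including one that hops across the bond, because $\nu$ is even.
In both cases the two members of a created pair have opposite $\epsilon$.
They contribute nothing, since $(\sigma_1^a-\sigma_2^a)|t\rangle=0$.
Pair annihilation follows by taking adjoints.

Now put $R=\exp(-i\pi s^y/2)$. It rotates each particle by $\pm\pi/2$ about
the $y$ axis, so
\begin{equation}
 R^\dagger Z_jR=-\epsilon_jX_j,\qquad
 R^\dagger X_jR=\epsilon_jZ_j,\qquad
 R^\dagger Y_jR=Y_j .
\label{rot}
\end{equation}
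The product of $\epsilon$ over all particles is $(-1)^{\nu/2}$. This gives
\begin{equation}
 R^\dagger TR=G,\qquad R^\dagger GR=T,\qquad R^2=\prod\sigma^y=TG .
\end{equation}
Two particles on adjacent sites have opposite $\epsilon$, also on the bond
$(N,1)$. Thus $R^\dagger Z_jZ_{j+1}R=-X_jX_{j+1}$ for all $j$.
By (\ref{comm}), $R$ commutes with $k_j$ for $j<N$, while
$R^\dagger k_NR=k_NR^2=k_NTG$. Define
\begin{equation}
 \hH_\pm=\sum_{j<N}k_j\pm k_N-\Delta\sum_{j=1}^NJ_jX_jX_{j+1}.
\label{hat}
\end{equation}
The last term changes $M$ by $0$ or $\pm4$. We have shown that $R^\dagger$
maps $H_s$ in the sector $(T,G)=(t,g)$ unitarily onto $\hH_{stg}$ in the
sector $(T,G)=(g,t)$. Table~1 lists the sectors that we need.

\begin{table}[h]
\centering
\begin{tabular}{c|ccc|ccc}\hline
 & \multicolumn{3}{c|}{Original chain} & \multicolumn{3}{c}{Rotated chain}\\
 Row & Hamiltonian & $T$ & $M \bmod 4$ & Hamiltonian & $T$ & $M \bmod 4$\\ \hline
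 1 & $H_+$ & $+1$ & $0$ & $\hH_+$ & $+1$ & $0$\\
 2 & $H_-$ & $-1$ & $0$ & $\hH_+$ & $+1$ & $2$\\
 3 & $H_+$ & $-1$ & $2$ & $\hH_+$ & $-1$ & $2$\\
 4 & $H_+$ & $-1$ & $0$ & $\hH_-$ & $+1$ & $2$\\
 5 & $H_-$ & $-1$ & $2$ & $\hH_-$ & $-1$ & $2$\\ \hline
\end{tabular}
\caption{Sectors related by the rotation $R$}
\end{table}

Next we prove (I). Let ${\cal K}$ be the space $M\equiv2 \pmod 4$.
The level $\Etw$ belongs to row 2. The level $E_2$ belongs to row 3, since an
eigenstate $\chi$ with $M=2$ gives the nonzero $T$-odd eigenstate
$\chi-T\chi$. So the two levels, which belong to different boundary conditions
in the original chain, are both levels of the single matrix $\hH_+$ on
${\cal K}$.

For $\Delta>0$ this matrix has nonpositive off-diagonal elements, and it is
irreducible. Indeed, take a configuration with four or more particles. If two
successive particles have opposite signs, bring them together and annihilate
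them. If all signs agree, first bring two particles together and reverse both
with $X_jX_{j+1}$; this produces successive particles of opposite signs.
Repeating, we reach $++$ or $--$. All configurations of these two types are
connected by hopping and by $X_jX_{j+1}$.

By the Perron--Frobenius theorem, the lowest state $\varphi$ of $\hH_+$ on
${\cal K}$ is unique and has strictly positive amplitudes. In particular it is
$T$-even. Hence $R\varphi$ is the unique lowest state of row 2 of the original
chain, and so it is an eigenvector of $M^2$. It has a nonzero two-particle
component, because $\varphi$ has one and $R$ preserves $\nu$. Two particles
with $M\equiv0\pmod4$ have $M=0$. Therefore $R\varphi$ has $M=0$, and its
energy is $\Etw$. Every level of row 3 is strictly higher, which proves
(\ref{order}).

At $\Delta=0$ we have $\hH_+=H_+$, and $M$ is conserved. The block $M=2$ is
irreducible, so its lowest state $\varphi_+$ is unique and strictly positive.
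Consider any eigenstate with $M=6,10,\dots$. By (\ref{comm}), $H_+$ commutes
with $(s^x-is^y)^2$. Repeated application of this operator gives a nonzero
eigenstate with $M=2$, the same energy, and no two-particle component. It is
not proportional to $\varphi_+$, so its energy is strictly higher.

The lowest level on ${\cal K}$ is thus exactly twofold, spanned by
$\varphi_+$ and $\varphi_-=T\varphi_+$. The combinations
$\varphi_+\pm\varphi_-$ are the nondegenerate lowest states of rows 2 and 3.
Their two-particle components show, as before, that their images under $R$
have $M^2=0$ and $M^2=4$. This persists for small $|\Delta|$ by continuity.
So $\Etw=E_2$ at $\Delta=0$, and first-order perturbation theory gives
\begin{equation}
 \frac{d(E_2-\Etw)}{d\Delta}\bigg|_{\Delta=0}
 =2\sum_jJ_j\langle\varphi_+|X_jX_{j+1}|\varphi_-\rangle>0
\end{equation}
for normalized $\varphi_\pm$. All terms are nonnegative, and the
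configurations with just two adjacent particles contribute strictly.
This completes the proof of (I).

For (II), let $\Psi$ be the lowest $M=0$ state of $H_+$. It is unique,
positive and $T$-even. For $\Delta>0$ the moves used above connect every
configuration with $M\equiv0\pmod4$ to the empty one. The lowest state
$\varphi_0$ of $\hH_+$ in this space is therefore unique, positive and
$T$-even. Then $R\varphi_0$ is the unique lowest state of row 1, hence an
eigenvector of $M^2$. It overlaps the empty configuration, so it has $M=0$ and
equals $\Psi$ up to a phase.

By (\ref{rot}), the operator on the right side of (\ref{corr}), including the
minus sign, is mapped to $X_iX_j$, while $Y_iY_j$ is unchanged. The matrix
elements of $X_iX_j$ are the absolute values of those of $Y_iY_j$. Hence
\begin{equation}
 \langle\Psi|Y_iY_j|\Psi\rangle
 =\langle\varphi_0|Y_iY_j|\varphi_0\rangle
 \le\langle\varphi_0|X_iX_j|\varphi_0\rangle .
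\end{equation}
As $\Psi$ is positive and has $M=0$, the left side equals
$\frac12\langle(S_i^+)^2(S_j^-)^2\rangle$ and is nonnegative.
The case $\Delta=0$ follows by continuity.

For (III) we apply a twist of the Lieb--Schultz--Mattis type \cite{LSM,AL} to
the rotated chain. Set
\begin{equation}
 U=\exp\Bigl(i\sum_{j=1}^N\theta_jZ_j\Bigr),\qquad
 \theta_j=\pi\min(j/\ell,1).
\end{equation}
In a real state, conjugation by $U$ multiplies the expectation of $k_j$ by
$\cos(\theta_{j+1}-\theta_j)$. Because $\theta_N=\pi$, it also absorbs the
sign of the twisted bond. Only the $\ell$ bonds
$(N,1),(1,2),\dots,(\ell-1,\ell)$ are affected, and their couplings sum to
$\ell$. The $xy$ energy therefore changes by at most
\begin{equation}
 \sqrt2\,\ell\,[1-\cos(\pi/\ell)]\le\kappa/\ell .
\label{cost}
\end{equation}
Since $e^{i\pi Z_j}$ commutes with $X_j$, the last term of (\ref{hat}) changes
only on the same bonds, by at most $2|\Delta|\ell$ in total.
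Let $\varphi$ be a real normalized lowest state of $\hH_+$ on ${\cal K}$.
By row 2 its energy is at most $\Etw$, for either sign of $\Delta$.
Thus $U\varphi\in{\cal K}$ satisfies
\begin{equation}
 \langle U\varphi|\hH_-|U\varphi\rangle\le\Etw+\kappa/\ell+2|\Delta|\ell .
\label{trial}
\end{equation}

It remains to show that $\hH_-\ge E_0+\gamma_N$ on ${\cal K}$, that is, in
rows 4 and 5. If $\gamma_N=0$ this follows from (\ref{dia}). Otherwise the
ground state of $H_+$ is unique. It then has $M=0$ by spin reversal, and by
(\ref{dia}) it can be taken nonnegative, so $T=+1$. Every state of row 4 is
orthogonal to it. For a state $\chi$ of row 5, the vector $\bar\chi$ has no
$M=0$ component and is also orthogonal to it, so (\ref{dia}) gives the same
bound. Together with (\ref{trial}), this proves (III).

We now turn to the phase diagram. Take a Tomonaga--Luttinger liquid with
velocity $v$, whose transverse correlation decays as $r^{-\eta}$. Its levels
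are \cite{NK}
\begin{equation}
 E_2-E_0\simeq\frac{4\pi v\eta}{N},\qquad
 \Etw-E_0\simeq\frac{\pi v}{4\eta N}.
\label{tll}
\end{equation}
The XY phase is the region with $\eta<1/4$, where $E_2<\Etw$ for large $N$.
This inequality is the level-spectroscopy criterion, and it is the only
property of the XY phase that we use. By (I) it fails for every $N$ whenever
$\Delta\ge0$. Hence {\em the XY phase lies in $\Delta<0$}. Moreover, any point
with $\Delta\ge0$ that has the spectrum (\ref{tll}), including a point on a
Gaussian line, must have $\eta\ge1/4$. Statement (II) is the counterpart for
correlations, since its two sides are expected to decay as $r^{-4\eta}$ and
$r^{-1/(4\eta)}$.

By the Haldane phase we mean, as usual, the set of points $(\Delta,\delta)$
joined to $(1,0)$ by a continuous path on which $\gamma_N\ge\gamma_*>0$ for
all large $N$, uniformly along the path. We claim that in this phase
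\begin{equation}
 \Etw-E_0\to0\qquad(N\to\infty),
\label{hal}
\end{equation}
in agreement with Kitazawa's criterion \cite{K}.

To see this, consider the twist parameter
$z_\ell=\langle\Psi|U^2|\Psi\rangle$ of refs.~\cite{NT,T18}, where $\Psi$ is
now the unique ground state. It is real because $TUT=U^\dagger$.
The state $U^2\Psi$ has energy at most $E_0+4\kappa/\ell$, by the estimate
(\ref{cost}) with twice the angle. Hence
$1-z_\ell^2\le4\kappa/(\ell\gamma_*)$. For $\ell>4\kappa/\gamma_*$, the
continuous function $z_\ell$ cannot change sign along the path.

At $(1,0)$ we use three known results. The gap $\gamma_N$ is bounded below for
large even $N$ \cite{O1}. The ground states of odd open chains with suitable
end fields have a local limit $\omega$ with $\omega(U^2)\to-1$ as
$\ell\to\infty$ \cite{O2,T25}. The periodic ground states converge locally to
the same $\omega$ \cite{T26}. So for each large $\ell$, and $N$ large enough,
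$z_\ell<0$ at the start of the path and therefore along all of it.

Now $U\Psi$ has $M=0$, and its energy for $H_-$ is at most $E_0+\kappa/\ell$.
Its weight in the sector $T=-1$ is $(1-z_\ell)/2>1/2$. Since $H_-\ge E_0$ by
(\ref{dia}), we get $0\le\Etw-E_0\le2\kappa/\ell$. Letting $N\to\infty$ and
then $\ell\to\infty$ proves (\ref{hal}).

Insert (\ref{hal}) into (III). For $\Delta\ne0$ take $\ell$ to be the smallest
even integer not below $(\kappa/2|\Delta|)^{1/2}$, and for $\Delta=0$ let
$\ell\to\infty$. As $2\sqrt{2\kappa}<7.5$, every point of the Haldane phase
satisfies
\begin{equation}
 \limsup_{N\to\infty}\gamma_N\le7.5\sqrt{|\Delta|}+4|\Delta| .
\label{hgap}
\end{equation}
No path in this phase can therefore reach $\Delta=0$, and {\em the Haldane
phase lies in $\Delta>0$}. This last conclusion also follows from (\ref{hal})
and the known degeneracy; (\ref{hgap}) adds a rate at which the gap must
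vanish, uniform in $\delta$.

The closures of the two phases can consequently meet only on $\Delta=0$.
The XY--dimer boundary lies in $\Delta\le0$, and the dimer--Haldane boundary
lies in $\Delta\ge0$. Any multicritical point of the three phases has
$\Delta=0$ exactly.

Finally we comment on the scope of the argument. The operators $n_j$ commute
with $R$, $T$ and $U$. So (I)--(III) remain true after adding
$\sum_jD_j(S_j^z)^2$ with arbitrary real $D_j$, which covers the phase diagram
of ref.~\cite{CHS}. Statements (I) and (II) also hold for arbitrary positive
couplings $J_j$. The same is true of (III) if its last two terms are
multiplied by $\max_jJ_j$.

Some parts of the picture of ref.~\cite{KNO} remain unproved. We have not
shown that the two phases extend all the way to $\Delta=0$, so an intervening
phase is not excluded. For $\Delta<0$ we obtain the reversed order of the
levels only in an $N$-dependent neighborhood of $0$. The bound (\ref{hgap}) is
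also far weaker than the BKT form $\exp(-{\rm const}/\sqrt\Delta)$, and we do
not determine the value of $\delta$ at the multicritical point.

In summary, a hidden rotation places the two levels of the level spectroscopy
in one Perron--Frobenius matrix, which orders them for all $\Delta>0$ and
every even ring size. The same rotation bounds the string correlation from
below and the Haldane gap from above. The XY and the Haldane phases of the
$S=1$ bond-alternating XXZ chain thus lie on opposite sides of $\Delta=0$, and
any boundary between them lies on that line.

\end{document}
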